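# Lattice homology and the filtered embedded contact homology of $T^3$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hutchings and Sullivan computed the embedded contact homology of $(T^3,\lambda_n)$ from a complex of lattice polygons, and found $\mathbb Z^3$ in each nonnegative degree. We refine their theorem to include the action filtration. At every action level the homology, together with its $U$ map, is a twisted version of Némethi's lattice homology for a cycle of spheres. We use this to find the action at which every class of large degree $i$ appears. The remainder has exact order $i^{-1/4}$, except for one family of classes with $n=1$, where it is smaller. In particular, the spectral invariants equal $\sqrt{2\pi n i}-\kappa(2\pi n)^{7/6}i^{-1/6}+o(i^{-1/6})$ for an explicit constant $\kappa$.

## 1 Introduction

### 1.1 Motivation

Let $\lambda$ be a contact form on a closed 3–manifold. Its embedded contact homology (ECH) is built from finite sets of Reeb orbits, and is filtered by their total period, or action. Taubes [Ta] identified the unfiltered homology with Seiberg–Witten Floer cohomology, so quantitative information about $\lambda$ must come from the filtration. The *spectral invariant* $c_\sigma$ of a nonzero class $\sigma$ is the infimum of those $L$ for which $\sigma$ has a representative of action less than $L$.

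Cristofaro-Gardiner, Hutchings and Ramos [CHR] proved the Weyl law $c_\sigma\sim\sqrt{Vi}$, where $i$ is the degree of $\sigma$ and $V$ is the contact volume. The best general error bound that we know of is $O(i^{2/5})$, due to Cristofaro-Gardiner and Savale [CS].

More is known for capacities of symplectic 4–manifolds. Edtmair [Ed] showed that the error is bounded for smooth compact domains in $\mathbb R^4$; see also Beiner [Be]. Hutchings [H2] found its limit for strictly convex and strictly concave toric domains, and this was extended by Wormleighton [W2] and Cristofaro-Gardiner–Magill–McDuff [CMM]. These results require a filling. They do not apply to the standard contact forms $\lambda_n$ on $T^3$ with $n\ge2$, which have no strong filling by Eliashberg [El].

### 1.2 The filtered embedded contact homology of $T^3$

Fix $n\geq1$ and a smooth function $g>0$ on $\mathbb R/2\pi n\mathbb Z$ with $g+g''>0$. On $T^3=(\mathbb R/2\pi n\mathbb Z)\times(\mathbb R^2/\mathbb Z^2)$ consider the contact form
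$$(g\cos\theta-g'\sin\theta)\,dx+(g\sin\theta+g'\cos\theta)\,dy .$$
Its volume is $V=\int g(g+g'')\,d\theta$. The choice $g=1$ gives $\lambda_n$.

A *direction* is an angle $\theta\in\mathbb R/2\pi n\mathbb Z$ of rational slope. We denote it by the corresponding primitive vector $v$, remembering the angle modulo $2\pi n$. The Reeb orbits in direction $v$ have period $a(v)=g(\theta)|v|$.

Hutchings and Sullivan [HS] defined, for $\Gamma\in\mathbb Z^2$, a complex $\overline C_*(2\pi n;\Gamma)$ of labeled polygonal paths, with a chain map $U$ of degree $-2$. Their main theorem [HS, Theorem 1.3] says that the homology vanishes for $\Gamma\neq0$, that
$$\overline H_i(2\pi n;0)\simeq\mathbb Z^3\qquad(i\ge0)\tag{1.1}$$
with nothing in negative degrees, and that $U$ is an isomorphism between these groups.

Let $\overline H^{<L}_*$ be the homology of the subcomplex of paths whose length, measured by $a$, is less than $L$. For $g=1$ this is the filtered ECH of $\lambda_n$, by [HS, Section 11.3] and the foundational results of [HT]. For other $g$, see Choi [Ch], who works modulo 2. Our theorems concern the combinatorial complex, and the proofs work equally well over $\mathbb Z/2$.

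Our first result describes all the groups $\overline H^{<L}_*$. The fans and the cubical complex $\overline{\mathbb L}^{<L}$ in the statement are introduced in Section 1.3.

**Theorem 1.1.** *Let $\Gamma\in\mathbb Z^2$ and $L>0$, and choose an $L$–fine fan with $m$ directions. Then*
$$\overline H^{<L}_*(2\pi n;\Gamma)\simeq\bigoplus_{d\le m-5}H_d\big(\overline{\mathbb L}^{<L}\big),$$
*where $d$ corresponds to the number of edges labeled '$h$'. The isomorphism commutes with $U$ and with the maps induced by inclusion of lower action levels.*

Our second result says at which action level the group (1.1) appears. Call the multiples of $\pi/2$ *coarse* directions. Every other direction is obtained from these by repeatedly inserting the sum $v=v'+v''$ between two neighbors $v',v''$, the *parents* of $v$. Define
$$w_v=a(v')+a(v'')-a(v),\qquad \psi(t)=\tfrac12\{t\}(1-\{t\}),\qquad \Psi(R)=\sum_v\psi(Rw_v),$$
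where $\{t\}$ is the fractional part. Put
$$L_i=\sqrt{Vi}-\sqrt{V/i}\;\Psi\big(\sqrt{i/V}\big).$$
When $n=1$, call a class *exceptional* if it is represented by polygons with no '$h$' edge. There are no exceptional classes when $n\geq2$.

**Theorem 1.2.** *There are constants $c,C>0$ such that the following holds for all large $i$ and every nonzero $\sigma\in\overline H_i(2\pi n;0)$.*

*(a) If $\sigma$ is not exceptional, then $c\,i^{-1/4}\le c_\sigma-L_i\le C\,i^{-1/4}$.*

*(b) If $\sigma$ is exceptional, then $-C\,i^{-1/2}\le c_\sigma-L_i\le C\,i^{-1/2}\log i$.*

Thus for $n\ge2$ the image of $\overline H_i^{<L}$ in $\mathbb Z^3$ passes from zero to the whole group within a window of width $O(i^{-1/4})$.

**Corollary 1.3.** *Let $\Omega=\int(g+g'')^{2/3}d\theta$. Uniformly over nonzero classes $\sigma$ of degree $i$,*
$$c_\sigma=\sqrt{Vi}-\kappa\,\Omega\,(V/i)^{1/6}+o(i^{-1/6}),\qquad \kappa=-\frac{9\,B(\frac13,\frac13)\,\zeta(-\frac13)}{2^{2/3}\pi^2}\approx0.844 .$$
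*Here $B$ is the beta function. For $\lambda_n$ we have $V=\Omega=2\pi n$.*

For exceptional classes, Hutchings [H1] expressed $c_\sigma$ as the least perimeter of a convex lattice polygon containing a given number of lattice points. The other classes lead to min-max problems over families of polygons, which Theorem 1.1 allows us to handle.

The equiaffine length $\Omega$ enters through the distribution of the $w_v$. That connection is due to Kalinin, Lupercio and Shkolnikov [KLS], who found the equiaffine perimeter of a convex domain in the residue of $\sum w_v^s$ at $s=2/3$.

### 1.3 Polygons with edges of negative length

**1.3.1 The generators.** A *fan* is a finite set of directions which contains the coarse ones and is closed under taking parents. Given $L$, call $v$ *short* if $a(v)<L$. A fan with $m$ directions is *$L$–fine* if it contains all short directions, no two short directions are neighbors in it, and $m\ge10$. Such fans exist for every $L$.

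Consider lattice paths of period $\Gamma$ with one edge in each direction of the fan, where an edge may have any integer multiplicity. These paths form a lattice of rank $m$. The action $\mathcal A$ is an affine function on this lattice, and half the ECH index extends to a quadratic function $\chi$. Let $X_K^{<L}$ be the union of the unit cubes of dimension less than $m$ all of whose vertices satisfy $\chi\ge K$ and $\mathcal A<L$. Define
$$\mathbb L_K^{<L}=C_*\big(X_K^{<L},X_K^{<0}\big)\oplus\eta\,C_*\big(X_{K+1}^{<L},X_{K+1}^{<0}\big),\tag{1.2}$$
where $C_*$ denotes cellular chains and $\eta$ has degree one. The complex $\overline{\mathbb L}^{<L}$ is $\bigoplus_K\mathbb L_K^{<L}$ modulo translations of the plane. The map $U$ is induced by $X^{<L}_{K+1}\subset X^{<L}_K$.

**1.3.2 The differential.** The differential is the cellular boundary plus a term mapping the first summand of (1.2) to the second. This term is defined in Section 3. It represents the Euler class of a circle bundle over the torus of translations.

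**1.3.3 The homology.** When $\Gamma=0$, the quadratic part of $\chi$ has $2n-1$ positive directions, and its null directions are the translations. One therefore expects $\{\chi\geq K\}/\mathbb Z^2$ to resemble $S^{2n-2}\times T^2$ for large $K$. The extra term replaces $T^2$ by the Heisenberg nilmanifold, whose Betti numbers are $1,2,2,1$. This accounts for the rank $3=1+2$ in (1.1), as we make precise in Section 6.

**1.3.4 Geometric interpretation.** A fan determines a cyclic plumbing of spheres. Our lattice consists of the divisors supported on these spheres, $\chi$ is the Riemann–Roch expression, and the paths of [HS] are the nef divisors. For toric surfaces, this dictionary was applied to ECH capacities by Wormleighton [W1].

Cubical complexes weighted by Riemann–Roch are the basis of Némethi's lattice homology [Ne], which Zemke [Ze] identified with Heegaard Floer homology for plumbing trees. Here we add the action filtration, the twisting term needed for a cycle, and the comparison with corner rounding.

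**1.3.5 The rest of the paper.** Sections 2 and 3 define the two complexes, and Section 4 proves Theorem 1.1. Section 5 diagonalizes $\chi$, and Section 6 proves Theorem 1.2. The ranks (1.1) are used only in the last step of that proof. Section 7 proves Corollary 1.3.

**1.3.6 Index of notation.**

| Symbol | Meaning | Section |
|---|---|---|
| $x_i,\ \ell_i$ | support numbers and multiplicities | 2.2 |
| $\omega_i$ | action lost by moving the $i$th edge inward | 2.2 |
| $\mathcal E,\ D$ | twisting term and twisted differential | 3 |
| $G_x(r)$ | local complex at $x$ | 4.1 |
| $x^0,\ \mu_v,\ N(L)$ | coarse part, corner sizes, threshold for $K$ | 5 |
| $\rho$ | map to the homology of the nilmanifold | 6.1 |

## 2 Polygonal paths and fans

### 2.1 The polygon complex

We recall what we need from [HS, Sections 2–4]. Write $u_t=(\cos t,\sin t)$.

An *admissible path* is a step function $\Lambda:\mathbb R\to\mathbb Z^2$ with $\Lambda(t+2\pi n)=\Lambda(t)+\Gamma$. It jumps at finitely many directions, its *edges*, and each jump is a positive multiple of the corresponding primitive vector. A *corner* is an open interval between consecutive edges. It is a *kink* if it is longer than $\pi$. The *support function* $\det(\Lambda(t),u_t)$ is continuous, and $\Lambda'\le\Lambda$ means that the support functions satisfy this inequality everywhere.

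Let $c$ be a corner which is not a kink. The two primitive segments meeting at $\Lambda(c)$ span a possibly degenerate triangle. The *rounding* $\Lambda\setminus c$ replaces them by the path along the convex hull of the other lattice points of this triangle. Rounding lowers the support function at every point of $c$ and nowhere else.

Let $\chi(\Lambda)$ be the signed area of $\Lambda$ plus half the sum of its multiplicities. For $\Gamma\ne0$ only differences of areas are defined, and we fix the additive constant so that $\chi$ is an integer. We use two facts from [HS, Sections 2.3 and 3.2]:

- **(P1)** $\Lambda'\le\Lambda$ if and only if $\Lambda'$ results from $\Lambda$ by finitely many roundings.
- **(P2)** $\chi(\Lambda\setminus c)=\chi(\Lambda)-1$.

The generators with underlying path $\Lambda$ span an exterior algebra on symbols $h_\theta$, one for each edge. The generator whose '$h$' edges are $\theta_1,\dots,\theta_d$, in this order, is $h_{\theta_d}\cdots h_{\theta_1}$. Its index is $2\chi(\Lambda)-d$.

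The differential is $\delta=\sum_c\delta_c$, summed over corners which are not kinks. Let $c=(\theta,\theta')$ and let $\beta$ be a monomial in the other edges. Then $\delta_c$ takes values in the generators on $\Lambda\setminus c$, and
$$\delta_c\beta=0,\qquad\delta_c(h_{\theta'}\beta)=\beta,\qquad\delta_c(h_\theta\beta)=-\beta,\qquad\delta_c(h_{\theta'}h_\theta\beta)=\sum_{\theta\le\vartheta\le\theta'}h_\vartheta\,\beta .\tag{2.1}$$

To define $U$, fix an angle $\theta_*$ of irrational slope. The map $U$ rounds the corner $(\theta,\theta')$ containing $\theta_*$, and is zero if this is impossible. On labels it is the algebra homomorphism which fixes the other $h$'s and sends
$$h_\theta\mapsto\sum_{\theta\le\vartheta<\theta_*}h_\vartheta,\qquad h_{\theta'}\mapsto\sum_{\theta_*<\vartheta\le\theta'}h_\vartheta.\tag{2.2}$$
The complex $\overline C_*$ is the quotient by translations.

### 2.2 Support numbers

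Fix a fan. List its directions as $\theta_i$, $i\in\mathbb Z$, in increasing order, with $\theta_{i+m}=\theta_i+2\pi n$. The primitive vectors satisfy $\det(v_i,v_{i+1})=1$, so $v_{i-1}+v_{i+1}=b_iv_i$ for some integers $b_i$. Put $a_i=a(v_i)$.

Let $\mathcal L$ be the set of integer sequences $x$ with $x_{i+m}=x_i+\det(\Gamma,v_i)$. It is an affine space over $\mathbb Z^m$, whose standard basis we denote by $e_i$, $i\in\mathbb Z/m$. The lines $\det(\,\cdot\,,v_i)=x_i$ form a lattice path, whose $i$th edge is $\ell_i(x)v_i$ with
$$\ell_i(x)=x_{i-1}+x_{i+1}-b_ix_i.$$

Call $x$ *admissible* if all $\ell_i(x)\ge0$. Admissible points are the same as admissible paths with edges in the fan. The order on such paths is the coordinatewise order, because $u_t$ is a nonnegative combination of two consecutive $v_i$.

Define $\chi(x)$ for all $x$ as in Section 2.1, and let $\mathcal A(x)=\sum_{i=1}^m a_i\ell_i(x)$. Translation by $p\in\mathbb Z^2$ adds $\det(p,v_i)$ to $x_i$. It preserves $\ell_i$ and $\mathcal A$, and changes $\chi$ by a constant, which is zero if $\Gamma=0$.

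**Lemma 2.1.** *(a) We have $\chi(x)-\chi(x-e_i)=\ell_i(x)+1$. More generally, for $T\subset\mathbb Z/m$ and $e_T=\sum_{i\in T}e_i$,*
$$f_x(T):=\chi(x)-\chi(x-e_T)=\sum_{i\in T}(\ell_i(x)+1)-\#\{i\mid i,i+1\in T\}.\tag{2.3}$$

*(b) We have $\mathcal A(x)-\mathcal A(x-e_i)=\omega_i$, where*
$$\omega_i=a_{i-1}+a_{i+1}-b_ia_i=\int(g+g'')\,\beta_i\,d\theta>0.\tag{2.4}$$
*Here $\beta_i(\theta)$ equals $\det(v_{i-1},u_\theta)$ on $[\theta_{i-1},\theta_i]$, equals $\det(u_\theta,v_{i+1})$ on $[\theta_i,\theta_{i+1}]$, and vanishes elsewhere.*

*Proof.* Subtracting $e_i$ raises $\ell_i$ by $b_i$ and lowers $\ell_{i\pm1}$ by one. It removes a trapezoid of signed area $\ell_i+b_i/2$, and lowers $\sum_j\ell_j$ by $2-b_i$. This gives (a) and the first formula for $\omega_i$. The distribution $\beta_i''+\beta_i$ consists of masses $|v_{i-1}|$, $-b_i|v_i|$, $|v_{i+1}|$ at $\theta_{i-1},\theta_i,\theta_{i+1}$. Integration by parts gives the second formula. ∎

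Applying (b) in a large enough fan shows that rounding decreases action. If the fan is $L$–fine, it contains the edges of every admissible path of action less than $L$.

### 2.3 Rounding in unit steps

Part (b) of the next lemma is a computation sequence in the sense of Laufer [La].

**Lemma 2.2.** *(a) If there is an admissible point below $y\in\mathcal L$, then there is a largest one, denoted $\lfloor y\rfloor$.*

*(b) Let $x,x'\in\mathcal L$ represent $\Lambda$ and $\Lambda\setminus c$, and let $\theta_i\in c$. Then one can go from $x-e_i$ to $x'$ by steps $-e_j$ with $\theta_j\in c$, keeping $\chi\ge\chi(x)-1$.*

*Proof.* If $y\ge z$ and $y_j=z_j$, then $\ell_j(y)\ge\ell_j(z)$. Hence the maximum of two admissible points is admissible, which proves (a).

For (b), start at $y=x-e_i\ge x'$, where $\chi(y)=\chi(x)-1$. If $\ell_j(y)<0$, the same observation gives $y_j>x'_j$, and so $\theta_j\in c$. Replace $y$ by $y-e_j$. This does not decrease $\chi$, by Lemma 2.1(a). The process ends at an admissible $y\neq x$ with $x'\le y\le x$. By (P1) and (P2), $y=x'$. ∎

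## 3 Lattice complexes

For $x\in\mathcal L$ and a proper subset $S\subset\mathbb Z/m$, consider the cube with vertices $x-e_T$, $T\subset S$. We call $x$ its *top vertex*. Write the oriented cube as $\xi_S[x]$, where $\xi_S$ is a product of anticommuting symbols $\xi_i$, $i\in S$. If $\iota_i$ denotes contraction with $\xi_i$, the cellular boundary is $\partial=\sum\partial_i$, where
$$\partial_i(\alpha[x])=(\iota_i\alpha)\big([x]-[x-e_i]\big).$$

A *run* of $S$ is a maximal set of cyclically consecutive elements. Let $\chi(\square)$ be the minimum of $\chi$ over the vertices of a cube $\square$, and let $W$ be the operator $\square\mapsto\chi(\square)\square$. Put
$$A_{ij}=[W,\partial_i]\,\partial_j+\partial_j\,[W,\partial_i].$$

**Definition 3.1.** Let $\square=\xi_S[x]$. If $S$ has a run $\{p,\dots,q\}$ with $p\le0<q$, set
$$\mathcal E\square=\sum_{p\le i\le0<j\le q}A_{ij}\square.$$
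Otherwise set $\mathcal E\square=0$.

**Lemma 3.2.** *The chain $\mathcal E\square$ is a combination of faces $\square'$ of codimension two with $\chi(\square')>\chi(\square)$. The operator $\mathcal E$ commutes with $\partial$ and with translations.*

*Proof.* Since the $\partial_i$ anticommute, $A_{ij}=-A_{ji}$. Let $\square'$ be a face of $\square$ obtained by fixing the $i$th and $j$th coordinates, and let $\square_i,\square_j$ be the two faces between $\square'$ and $\square$. Then
$$\langle A_{ij}\square,\square'\rangle=\big(\chi(\square')-\chi(\square_i)-\chi(\square_j)+\chi(\square)\big)\,\langle\partial_i\partial_j\square,\square'\rangle.\tag{3.1}$$
This is translation invariant. It vanishes if $\chi(\square')=\chi(\square)$, since all four values then agree. It also vanishes if $i$ and $j$ lie in different runs, since (2.3) is a sum of independent contributions from the runs.

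Fix $k\in\{1,\dots,m\}$. On the subcomplex of cubes with $k\notin S$, antisymmetry and the last remark give
$$\mathcal E=M\partial+\partial M,\qquad M=\sum_{k-m<i\le0}[W,\partial_i].$$
So $\mathcal E$ commutes with $\partial$ there. Every cube lies in such a subcomplex. ∎

It follows that
$$D(\alpha+\eta\beta)=\partial\alpha-\eta(\mathcal E\alpha+\partial\beta)$$
defines a differential on the module (1.2). It commutes with $U$ and with translations. This completes the definition of $\overline{\mathbb L}^{<L}$. We let $\eta$ anticommute with the $\xi_i$ and the $\iota_i$.

## 4 Comparison with the polygon complex

Fix an $L$–fine fan. We first compute the contribution of each top vertex, and then identify the differential and $U$.

### 4.1 The local complexes

Keep only the cubes with top vertex $x$, and discard from $D$ all faces with a lower top vertex. This gives a complex $G_x$ with basis $\xi_S,\eta\xi_S$. Define the *cost* of $\xi_S$ to be
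$$|S|_x=\max_{T\subset S}f_x(T),$$
and the cost of $\eta\xi_S$ to be $|S|_x+1$. The part of $G_x$ belonging to $\mathbb L_K^{<L}$ is the subcomplex $G_x(r)$ of cost at most $r=\chi(x)-K$. It is zero if $r<0$.

Let $G^\circ_x(r)$ be the quotient by the multiples of $\eta$. Its differential is $\sum\iota_i$, and there is an exact sequence
$$0\to\eta\,G^\circ_x(r-1)\to G_x(r)\to G^\circ_x(r)\to0.\tag{4.1}$$

Define $\hat\xi_i$ for $i\in\mathbb Z$ by $\hat\xi_i=\xi_i$ for $1\le i\le m$ and $\hat\xi_{i+m}=\hat\xi_i+\eta$. If $\ell_0(x)=\ell_1(x)=0$, then (3.1) gives $\mathcal E(\xi_0\xi_1)=-1$ in $G_x$. Consequently, for every $i$,
$$D(\xi_i\xi_{i+1})=\hat\xi_{i+1}-\hat\xi_i\quad\text{in }G_x\text{, if }\ell_i(x)=\ell_{i+1}(x)=0.\tag{4.2}$$

**Lemma 4.1.** *If $x$ is not admissible, then $H_d(G_x(r))=0$ for $d\le m-2$.*

*Proof.* If $\ell_j(x)<0$, then adding $j$ to $T$ never increases $f_x(T)$. So multiplication by $\xi_j$ preserves cost, and contracts $G_x^\circ(r)$ in these degrees. Now use (4.1). ∎

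**Lemma 4.2.** *If $x$ is a constant path and $d\le m-3$, then $H_d(G_x(r))$ is $\mathbb Z$ for $d=r=0$ and zero otherwise.*

*Proof.* The case $r=0$ is clear, so let $r\ge1$. Here $f_x(T)$ is the number of runs of $T$, so a run of $S$ of length $k$ contributes $\lceil k/2\rceil$ to $|S|_x$.

Suppose $2r<m$. Extending odd runs one element at a time, we see that $|S|_x\le r$ exactly when $S$ lies in a union of $r$ disjoint pairs $\{i,i+1\}$. By Gale's evenness condition [Zi, Theorem 0.7], these unions are the facets of the $2r$–dimensional cyclic polytope with $m$ vertices. So $G_x^\circ(r)$ is the augmented chain complex of a $(2r-1)$–sphere, shifted up by one. Its homology is $\mathbb Z$ in degree $2r$, generated by a signed sum of all the facets.

If $2r\ge m$, all proper subsets occur, and the homology of $G_x^\circ(r)$ lies in degree $m-1$.

By (4.1), it remains to show that $\mathcal E$ takes the generator for $r$ to a generator for $r-1$ when $2r\le m-2$. Choose a union $S'$ of $r-1$ disjoint pairs which avoids $-1,0,1,2$. The only facet contributing to the coefficient of $\xi_{S'}$ is $S'\cup\{0,1\}$, and it contributes $\pm1$. ∎

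**Lemma 4.3.** *Let $x$ be a nonconstant admissible point with $\mathcal A(x)<L$. In degrees at most $m-3$, the homology of $G_x(r)$ is concentrated in degree $r$. There it is isomorphic to the degree $r$ part of the exterior algebra on symbols $h_j$, one for each edge of $x$.*

*The isomorphism has the following property. Let $I$ be a set of pairwise nonadjacent indices which are not edges. A product of $r$ factors $\hat\xi_{i'}-\hat\xi_i$, with $i<i'$ lifts of elements of $I$, is a cycle. Its class is the product of the corresponding sums $\sum_{i<j<i'}h_j$.*

*Proof.* For $J\subset\mathbb Z/m$, let $G_J\subset G_x$ be the subcomplex with $S\subset J$.

**Step 1.** Let $j,k\in J$ be neighbors with $\ell_k=0$. Suppose that either $\ell_j\ge1$, or $\ell_j=0$ and the other neighbor of $j$ is not in $J$. We claim that $G_{J\setminus j}(r)\to G_J(r)$ is an isomorphism on homology in degrees at most $m-3$.

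Adding $j$ to $T\subset J$ never decreases $f_x(T)$. So if $j\in S$, the maximum defining $|S|_x$ is attained at some $T\ni j$. Adding $k$ to a set containing $j$ does not increase $f_x$. Hence $|S\cup k|_x=|S|_x$ whenever $j\in S$. As in Lemma 4.1, the quotient complex has no homology in degrees at most $m-2$. This proves the claim.

Let $J_c$ be the set of indices lying in the corner $c$. It is nonempty because the fan is $L$–fine. Choose $i_c\in J_c$. By the claim we can delete all the edges, and then shorten each $J_c$ from its ends until only $i_c$ remains.

What is left is the exterior algebra on $\eta$ and the $\xi_{i_c}$, with differential $\sum\iota_{i_c}$ and cost equal to degree. This algebra is acyclic. So the homology of its part of degree at most $r$ consists of the cycles of degree $r$.

**Step 2.** We make this identification independent of the $i_c$. Lift $J_c$ to an interval in $\mathbb Z$. Let $B_c$ be the exterior algebra on $\eta$ and a new symbol $z_c$, with $Dz_c=1$ and cost equal to degree. Define an $\eta$–linear map $\pi_c:G_{J_c}\to B_c$ as follows:

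- $\pi_c(1)=1$, and $\pi_c(\hat\xi_i)=z_c$ for $i$ in the lifted interval;
- $\pi_c(\alpha)=z_c\,\pi_c(D\alpha)$ in degree two;
- $\pi_c=0$ in higher degrees.

This is a chain map, because $z_c$ contracts $B_c$ and $B_c$ has no nonzero cycle of degree two. It does not increase cost: the only basis elements of degree two and cost one are the $\xi_i\xi_{i+1}$, and these map to zero by (4.2).

Let $J=\bigcup J_c$. The complex $G_J$ is the tensor product of the $G_{J_c}$ over $\mathbb Z[\eta]/\eta^2$, and costs add. So we can form $\pi=\bigotimes\pi_c$. It restricts to an isomorphism on the algebra from Step 1, and therefore computes the homology of $G_x(r)$ in the stated degrees.

The cycles in $\bigotimes B_c$ form the exterior algebra on the elements $h_j:=\pi(\hat\xi_{j+1}-\hat\xi_{j-1})$, where $j$ runs over the edges. Note that $\sum h_j=\eta$.

Finally, $\pi$ is multiplicative on the algebra generated by $\eta$ and the $\xi_i$, $i\in I$. Indeed, on each factor it agrees in degrees zero and one with a multiplicative chain map, and $D$ is injective on the degree two part of $B_c$. The stated property follows by telescoping. ∎

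### 4.2 The filtration

Let $F_r$, for $r\ge-1$, be spanned by the basis elements of $\mathbb L_K^{<L}$ whose top vertex $y$ satisfies $\chi(x)\le K+r$ for all admissible $x\le y$. These subcomplexes exhaust $\mathbb L_K^{<L}$.

Since $\omega_i>0$, only finitely many points with $\mathcal A\ge0$ lie below a given point. We may therefore compute homology by filtering by the top vertex. Lemma 4.1 shows that $F_{-1}$ has no homology in degrees at most $m-2$.

By (P1) and (P2), $\chi$ is strictly increasing on admissible points. So $F_r/F_{r-1}$ splits as a direct sum according to $x=\lfloor y\rfloor$, where $\chi(x)=K+r$ and $\mathcal A(x)<L$. By Lemma 4.1, each summand has the homology of its subcomplex $G_x(r)$ in degrees at most $m-3$.

By Lemmas 4.2 and 4.3, in this range $H_*(F_r/F_{r-1})$ is concentrated in degree $r$. Its basis consists of the labeled paths of action less than $L$ with $\chi=K+r$ and with $r$ edges labeled '$h$'. As for cellular homology, $H_d(\mathbb L_K^{<L})$ is computed for $d\le m-4$ by these groups and the connecting maps
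$$d_1:H_r(F_r/F_{r-1})\to H_{r-1}(F_{r-1}/F_{r-2}).$$

### 4.3 The differential

**Lemma 4.4.** $d_1=\delta$.

*Proof.* Let $x$ be nonconstant and admissible, with $\chi(x)=K+r$. Choose an index $i_c$ in each corner. Represent $h_j$ by $\hat\xi_{j^+}-\hat\xi_{j^-}$, where $j^-<j<j^+$ are the nearest lifts of chosen indices. Let $\alpha$ be a product of $r$ such factors. The operator $\mathcal E$ vanishes on cubes whose runs have length one, so
$$D(\alpha[x])=\sum_c\alpha_c[x-e_{i_c}],\qquad\alpha_c=-\iota_{i_c}\alpha.$$

If $c$ is a kink, no single rounding of $x$ lies below $x-e_{i_c}$. The corresponding term then lies in $F_{r-2}$, by (P1) and (P2).

Otherwise, let $x'$ be the rounding at $c$, and consider a step from $y$ to $y-e_j$ in Lemma 2.2(b). For $c'\ne c$ we have $\ell_{i_{c'}}(y)=0$, and $i_{c'}$ is not adjacent to $j$. By (2.3), the chain $\xi_j\alpha_c[y]$ therefore belongs to $\mathbb L_K^{<L}$. It lies in $F_{r-1}$. Its boundary is $\alpha_c[y]-\alpha_c[y-e_j]$, plus terms with top vertex below $x-e_{i_c}-e_{i_{c'}}$ for some $c'\neq c$. No single rounding lies below such a vertex, so these terms are in $F_{r-2}$.

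Thus $c$ contributes the class of $\alpha_c[x']$ to $d_1$. Let $k<l$ be the edges adjacent to $c$. The derivation $-\iota_{i_c}$ sends $h_l$ to $1$, sends $h_k$ to $-1$, and kills the other $h_j$. It sends $h_lh_k$ to $h_k+h_l=\hat\xi_{l^+}-\hat\xi_{k^-}$. At $x'$, this represents the sum of the $h_j$ over the edges of $x'$ in $[k,l]$, by Lemma 4.3, or by Lemma 4.2 if $x'$ is constant. These are the rules (2.1). ∎

### 4.4 The map $U$

Choose a direction $\theta_k$ of the fan which is adjacent to $\theta_*$ and is not short. The mapping cone of $U$ is $\mathbb L_K^{<L}\oplus\nu\mathbb L_{K+1}^{<L}$, where $\nu$ is a new odd symbol of degree one and cost one, with $D\nu=1$. Filter it as in Section 4.2.

Put $\hat\nu=\nu-\hat\xi_k$, and extend $\pi$ by $\nu\mapsto\nu$. The local homology at an admissible $x$ is now the exterior algebra on $\hat\nu$ and the $h_j$. For constant $x$ this follows from Lemma 4.2 and the exact sequence of the cone.

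Repeat the proof of Lemma 4.4, using $k$ as the chosen index in the corner containing $\theta_*$. We have
$$-\iota_k(\hat\nu\alpha)=\alpha-\hat\nu(-\iota_k\alpha).$$
The index $k$ is not an edge of the rounded path $x'$. By Lemmas 4.2 and 4.3, the class of $\alpha[x']$ is therefore given by the substitution (2.2). Hence
$$d_1(\hat\nu\alpha)=U\alpha-\hat\nu\,\delta\alpha,$$
where $U$ is the map on polygons.

Now let $\beta\in\mathbb L^{<L}_{K+1}$ be a cycle whose leading term represents a $\delta$–cycle $\alpha$. Then $\hat\nu\alpha$ is represented by $\nu\beta+\gamma$ for some $\gamma\in\mathbb L_K^{<L}$. So $D(\nu\beta+\gamma)=U\beta+D\gamma$ represents $U\alpha$. Thus the two $U$ maps agree on homology.

*Proof of Theorem 1.1.* Translations act freely on top vertices and preserve the filtration of $\bigoplus_K\mathbb L_K^{<L}$. So Sections 4.2–4.4 apply to the quotient as well. The identifications made there are unchanged when $L$ is decreased. Finally, a path of action less than $L$ has at most $m/2\le m-5$ edges, so our range of degrees covers the entire polygon complex. ∎

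## 5 Weights

From now on $\Gamma=0$. Thus $H_d$ of $\mathbb L^{<L}_K/\mathbb Z^2$ has ECH index $2K+d$. The letters $c,C$ now denote positive constants which may change from line to line. They depend only on $n$ and $g$, and never on the fan. The same holds for the constants implicit in $O$ and $\asymp$.

### 5.1 Diagonalizing the index

The following coordinates are those of the weight expansion of a convex toric domain; compare [CG, H2, CMM].

The form $\langle x,y\rangle=\sum x_i\ell_i(y)$ on $\mathbb R^m$ is symmetric. With $\mathbf 1=(1,\dots,1)$ and $a=(a_i)$, we have
$$\chi(x)=\tfrac12\langle x+\mathbf 1,x\rangle,\qquad\mathcal A(x)=\langle a,x\rangle.$$
Let $x^0\in\mathbb R^{4n}$ consist of the coarse coordinates of $x$. For the other directions of the fan put $\mu_v(x)=x_{v'}+x_{v''}-x_v$, and put $\mu_v=0$ for directions outside the fan. For $v$ in the fan, $\mu_v(\mathbf 1)=1$ and $\mu_v(a)=w_v$.

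Inserting $v$ creates an edge of multiplicity $\mu_v$ and shortens both neighboring edges by $\mu_v$. By induction,
$$\langle x,y\rangle=\langle x^0,y^0\rangle-\sum_v\mu_v(x)\mu_v(y).\tag{5.1}$$
Here the first term on the right is the form for the coarse fan. We write $Q(y)=\langle y,y\rangle$ for this coarse form.

**Lemma 5.1.** *(a) $w_v\asymp(|v||v'||v''|)^{-1}$.*

*(b) In any fan, $\omega_u$ is the sum of $w_v$ over the children $v$ of $u$ which are not in the fan. If $u$ is not coarse, each child $v$ of $u$ has $w_v<w_u$.*

*(c) $\sum_v w_v=\langle a^0,\mathbf 1\rangle$ and $\sum_vw_v^2=Q(a^0)-V$.*

*Proof.* Just after $v$ is inserted, $\omega_v=w_v$. By (2.4), this is comparable to $|v|^{-1}$ times the angle between the parents. The sine of that angle is $(|v'||v''|)^{-1}$, which gives (a).

Inserting a child $v$ of $u$ lowers $\omega_u$ by $w_v$, and other insertions do not change $\omega_u$. By (2.4), $\omega_u\to0$ as the fan exhausts all directions. This proves (b).

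In the same limit, $\sum a_i\beta_i\to g$ and $\sum\beta_i\to0$, boundedly and almost everywhere. So $\langle a,a\rangle\to V$ and $\langle a,\mathbf 1\rangle\to0$ by (2.4). Now (5.1) gives (c). ∎

For a circle, the identities (c) are due to Kalinin and Shkolnikov [KS].

The children of $u$ form two sequences $u'+ku$, $k\ge1$, where $u'$ is a neighbor of $u$ in the smallest fan containing $u$. By (a),
$$w_{u'+ku}\asymp k^{-2}|u|^{-3}\qquad(k\ge2).\tag{5.2}$$

Define
$$\Phi(R)=\Psi(R)-\tfrac12VR^2-n,\qquad N(L)=L^2/V+\Phi(L/V).$$
Since $\sum w_v<\infty$, the function $\Psi$ is Lipschitz. Hence for $L,R\ge0$,
$$RL+\Phi(R)\le N(L)+C-\tfrac14V(R-L/V)^2.\tag{5.3}$$

**Lemma 5.2.** *For $x\in\mathcal L$ and $R\ge0$, put $k_v=\mu_v(x)-\lfloor Rw_v\rfloor$ and*
$$\varepsilon_v(x)=\tfrac12k_v\big(k_v+1-2\{Rw_v\}\big).$$
*Then $0\le\varepsilon_v(x)\le k_v^2$, and*
$$\chi(x)=R\mathcal A(x)+\Phi(R)+\tfrac12Q\big(x^0+\tfrac12\mathbf 1-Ra^0\big)-\sum_v\varepsilon_v(x).\tag{5.4}$$

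*Proof.* The bounds hold because $k_v$ is an integer. Expand $\chi-R\mathcal A$ using (5.1). With $t=Rw_v$, the direction $v$ contributes
$$\mu_vt-\tfrac12\mu_v(\mu_v+1)=\tfrac12t^2-\tfrac12t+\psi(t)-\varepsilon_v.$$
Since $Q(\mathbf 1)=8n$, the coarse part contributes
$$\tfrac12Q\big(x^0+\tfrac12\mathbf 1-Ra^0\big)-n+\tfrac12R\langle a^0,\mathbf 1\rangle-\tfrac12R^2Q(a^0).$$
Add these and apply Lemma 5.1(c). ∎

### 5.2 Moving the coarse edges

For large $R$, let $\Sigma_R$ consist of the coarse directions and those with $Rw_v\ge1$. This is a fan by Lemma 5.1. That lemma and (5.2) also give, for $u\in\Sigma_R$,
$$|u|\le C\sqrt R,\qquad\#\{\text{children of }u\text{ in }\Sigma_R\}\le C\big(1+\sqrt R\,|u|^{-3/2}\big),\qquad\omega_u\le C/\sqrt R.\tag{5.5}$$
The last bound comes from $\sum_k\min(R^{-1},Ck^{-2})\le C/\sqrt R$.

We can make all $\varepsilon_v$ vanish at any given integer coarse part. The next lemma interpolates between these optimal points with a loss of only $O(\sqrt R)$.

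**Lemma 5.3.** *There is a continuous map $F:\mathbb R^{4n}\to\mathbb R^{\Sigma_R}$, commuting with translations by $\mathbb Z^2$, with the following properties.*

*(a) $F(z)^0=z+O(1)$.*

*(b) $\mathcal A\circ F$ is strictly increasing and unbounded, above and below, in each variable.*

*(c) The smallest cube containing $F(z)$ has dimension at most $4n$. Its vertices $x$ satisfy*
$$\sum_vk_v^2\le C\sqrt R,\qquad|\mathcal A(x)-\mathcal A(F(z))|\le C/\sqrt R.$$

*Proof.* For $u\in\Sigma_R$, define recursively a lattice path $\gamma_u$ starting at $0$. It takes the step $e_u$, and then follows translates of the paths $\gamma_v$ for the children $v$ of $u$ in $\Sigma_R$, one after another. Let $\phi_u$ be its endpoint.

We have $\mu_v(e_u)=1$ if $v$ is a child of $u$, $\mu_u(e_u)=-1$, and $\mu_v(e_u)=0$ otherwise. By induction, $\mu_v(\phi_u)=-\delta_{uv}$. In particular, if $u$ is coarse, then all $\mu_v(\phi_u)$ vanish and $\phi_u^0=e_u$.

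Let $u$ be coarse and let $y\neq0$ be a vertex of $\gamma_u$. There is a sequence $u=u_0,u_1,\dots,u_p$, each a child of the preceding one, such that $y$ is the sum of the $e_{u_j}$ and of the $\phi_v$ for those children of each $u_j$ whose paths are complete. Hence $\mu_v(y)\in\{0,1,2\}$, and $\mu_v(y)=0$ unless $v$ is a child of some $u_j$. The $\ell^1$ norms of the $u_j$ increase strictly, so $|u_j|\ge c(j+1)$ and $p\le C\sqrt R$. By (5.5),
$$\sum_v\mu_v(y)^2\le C\sum_{j\le p}\big(1+\sqrt R\,(j+1)^{-3/2}\big)\le C\sqrt R.\tag{5.6}$$
The same bound holds for each basis vector in place of $y$.

Parametrize $\gamma_u$ by $[0,1]$, and extend it by $\gamma_u(s+1)=\gamma_u(s)+\phi_u$. Let $x^*$ have coarse part zero and $\mu_v=\lfloor Rw_v\rfloor$. Define
$$F(z)=x^*+\sum_{u\text{ coarse}}\gamma_u(z_u).$$

This is equivariant because translations have all $\mu_v=0$. Property (a) is immediate, and (b) follows from $\omega_i>0$. At most $4n$ coordinates of $F(z)$ are not integers. Each vertex of its cube is the sum of $x^*$, one vertex of each $\gamma_u$, and at most $4n$ basis vectors. So (c) follows from (5.5), (5.6) and the triangle inequality. ∎

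## 6 Computation of the spectral invariants

### 6.1 Detecting homology classes

All $b_i$ vanish for the coarse fan, so $Q$ is given by the adjacency matrix of a $4n$–cycle. Its eigenvalues are $2\cos(\pi k/2n)$, $k\in\mathbb Z/4n$. Thus $2n-1$ of them are positive, and the kernel consists of the translations.

Fix a maximal positive definite subspace $P$ containing $a^0$. Let $\Pi$ be the $Q$–orthogonal projection onto $P$, so that $Q(y)\le Q(\Pi y)$ for all $y$. Let $\mathfrak r=\mathbb R_{\ge0}\,a^0$, and define
$$\varpi(x)=\Pi\big(x^0+\tfrac12\mathbf 1\big)-p_0 .$$
If $n=1$ we take $p_0=0$. If $n\ge2$ we fix $p_0\in P$ so that $\varpi(x)\notin\mathfrak r$ whenever $x^0$ is integral. This excludes only countably many rays in a space of dimension at least three.

Suppose that a cube of $X_K^{<L}$ contains a point with $\varpi=Ra^0$, $R\geq0$. Then the $Q$ term in (5.4) is at most $C$ at every vertex $x$ of the cube. Therefore
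$$K\le RL+\Phi(R)+C-\sum_v\varepsilon_v(x).\tag{6.1}$$
Take $R=0$, or take $L=0$ and use (5.3). We conclude that for large $K$, the map $\varpi$ sends $(X_K^{<L},X_K^{<0})$ to $(P\setminus0,P\setminus\mathfrak r)$. The homology of this last pair is $\mathbb Z$, in degree $2n-2$.

Let $q:\mathbb R^m/\mathbb Z^2\to T^2$ send $x$ to the intersection of its lines at angles $0$ and $\pi/2$. This is a homotopy equivalence. Let $\mathcal N\to T^2$ be the circle bundle with Euler number one. Its homology groups are $\mathbb Z,\mathbb Z^2,\mathbb Z^2,\mathbb Z$, and its fiber is nullhomologous. For an invariant subcomplex $Z\subset\mathbb R^m$, let $\widehat Z$ be the total space of $q^*\mathcal N$ over $Z/\mathbb Z^2$.

**Lemma 6.1.** *Let $Z'\subset Z$ be invariant subcomplexes of dimension less than $m$. Then $C_*(Z,Z')\oplus\eta C_*(Z,Z')$, with differential $D$ and modulo translations, computes $H_*(\widehat Z,\widehat Z')$. The identification is natural under inclusions.*

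*Proof.* Let $\epsilon$ be the augmentation on $0$–chains. The cocycle $\epsilon\mathcal E$ vanishes except on squares with $S=\{0,1\}$. On these it equals $\epsilon W\partial_0\partial_1=-1$, by (2.3). Up to sign, it is therefore the pullback of the fundamental class under $(x_0,x_1):\mathbb R^m/\mathbb Z^2\to T^2$, which is also a homotopy equivalence. So, for a suitable orientation of the fiber, $\epsilon\mathcal E$ is the obstruction cocycle of some section of $q^*\mathcal N$ over the $1$–skeleton.

Pull the bundle back to $\mathbb R^m$. We construct an equivariant chain map to its singular chains, sending $\square$ and $\eta\square$ to chains lying over $\square$. On vertices and edges use the section, and send $\eta$ times a vertex to the fiber. The choice of section allows us to extend over squares. We can extend over $\eta$ times an edge because any two fibers over the edge are homologous. There are no further obstructions, since the bundle over a cube has the homology of a circle.

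This map is an isomorphism on homology over each closed cube. By Mayer–Vietoris it is so over every subcomplex. Both sides are complexes of free $\mathbb Z[\mathbb Z^2]$–modules, bounded below, so the same holds modulo translations. ∎

For large $K$ we obtain maps
$$H_d\big(\widehat X_{K+1}^{<L},\widehat X_{K+1}^{<0}\big)\to H_d\big(\mathbb L_K^{<L}/\mathbb Z^2\big)\to H_d\big(\widehat X_K^{<L},\widehat X_K^{<0}\big)\to H_{d-2n+2}(\mathcal N).\tag{6.2}$$
The first two are induced by inclusions of complexes. The third is induced by the map to $(P\setminus0,P\setminus\mathfrak r)\times\mathcal N$. Let $\rho$ be the composition of the last two. For a fixed fan it is compatible with increasing $L$.

**Proposition 6.2.** *Let $K$ and $L$ be large, and let the fan be $L$–fine.*

*(a) If $K>N(L)-c\sqrt L$, then $\rho=0$, unless $n=1$ and $d=0$.*

*(b) If $K\le N(L)-C\sqrt L$, then $\rho$ is onto for every $d$.*

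*(c) Let $n=1$ and $d=0$. Then $\rho=0$ if $K>N(L)+C$, and $\rho$ is onto if $K\le N(L)-C\log L$.*

### 6.2 The lower bound

*Proof of Proposition 6.2(a).* We claim that a point of $X_K^{<L}$ with $\varpi=Ra^0$, $R\geq0$, has integral coarse part.

By (6.1) and (5.3), we have $R\asymp L$. If the claim fails, a cube containing the point has two vertices $x$ and $x-e_u$, with $u$ coarse. For each child $v$ of $u$ in the fan, the integer $k_v$ is nonzero at one of these vertices. Hence
$$\varepsilon_v(x)+\varepsilon_v(x-e_u)\ge\operatorname{dist}(Rw_v,\mathbb Z).$$

Take the children $u'+ku$ with $M\sqrt R\le k\le2M\sqrt R$, where $M$ is a large constant. They are short, so they lie in the fan. By (5.2), their numbers $Rw_v$ lie between a positive constant and $1/2$. So at one of the two vertices, $\sum\varepsilon_v$ is at least a fixed positive multiple of $\sqrt L$. For small $c$ this contradicts (6.1) and (5.3), which proves the claim.

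If $n\ge2$, the choice of $p_0$ now shows that $\varpi(X_K^{<L})$ misses $\mathfrak r$. So $\rho=0$.

If $n=1$, then $P$ is a line, and $q$ is constant on the part of $X_K^{<L}$ over $\mathfrak r$. So $\rho$ factors through the homology of a fiber of $\mathcal N$, and vanishes for $d>0$. ∎

### 6.3 The upper bound

We will construct cycles using $\Sigma_R$ and transfer them to a finer fan. The transfer is a filtered variant of the invariance of lattice homology under blowing up [Ne].

**Lemma 6.3.** *The image of the last map in (6.2) does not decrease when the fan is enlarged.*

*Proof.* It suffices to insert one direction $v$. Let $\square=\xi_S[x]$ be a cube of $X_K^{<L}$ for the old fan. Consider the integers $t$ for which $\square\times\{x_v=t\}$ lies in $X_K^{<L}$ for the new fan. They form a finite interval, because $\chi$ is strictly concave and $\mathcal A$ is increasing in $x_v$. We show that this interval is nonempty.

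By (5.1), the insertion lowers $\chi$ by $\mu_v(\mu_v+1)/2$ and lowers $\mathcal A$ by $\mu_vw_v$. Choose $t$ so that $\mu_v$ is $0$ or $1$ at the top vertex. In either case the action bound persists.

If $S$ does not contain both parents of $v$, the choice $0$ gives $\mu_v\in\{0,-1\}$ at all vertices. Then $\chi$ is unchanged.

Suppose that $S$ contains both parents. The choice $0$ lowers $\chi$ by one on the face where both parent coordinates are low, and nowhere else. The choice $1$ does the same on the face where both are high. So it is enough to show that $\chi$ cannot attain its minimum over $\square$ on both faces.

Suppose it does, at $x-e_T$ and $x-e_{T'}$. Cut $\mathbb Z/m$ into two arcs, once between the parents and once at an index outside $S$. Exchange the parts of $T$ and $T'$ on one arc. By (2.3), this raises $f_x(T)+f_x(T')$ by one, which contradicts minimality.

The same argument applies with $L$ replaced by $0$. Thus the new pair $(X_K^{<L},X_K^{<0})$ contains an invariant pair of subcomplexes which projects properly onto the old pair, with intervals as fibers. Both $\varpi$ and $q$ factor through this projection. The Vietoris–Begle theorem finishes the proof. ∎

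*Proof of Proposition 6.2(b).* Put $R=L/V$. By (5.5), the directions of $\Sigma_R$ are short, so our fan contains $\Sigma_R$. By (6.2) and Lemma 6.3, it suffices to show that $H_*(\widehat X^{<L}_{K+1},\widehat X^{<0}_{K+1})$ maps onto $H_*(\mathcal N)$ for the fan $\Sigma_R$.

Let $P'\subset P$ be the orthogonal complement of $a^0$. Given $t\in\mathbb R$, $p\in P'$ and a real translation $\tau$, define
$$G(t,p,\tau)=F(sa^0+p+\tau),$$
where $s$ is chosen so that the action equals $t$. The entries of $a^0$ are positive. By Lemma 5.3(b), $s$ therefore exists, is unique, and is continuous and $\mathbb Z^2$–periodic in $\tau$.

By (5.4) and Lemma 5.3, the vertices of the smallest cube containing $G(t,p,\tau)$ satisfy
$$|\mathcal A-t|\le C/\sqrt R,\qquad\chi\ge Rt+\Phi(R)+\tfrac14Q(p)-C\sqrt R.\tag{6.3}$$
Here we used that $Q\big((s-R)a^0+p+O(1)\big)\ge\frac12Q(p)-C$.

Put $L'=L-2C/\sqrt R$, with $C$ as in (6.3). Let $B\subset P'$ be a ball about the origin of sufficiently large radius, and let
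$$\Delta=\big(\{L'\}\times B\big)\cup\big([-1,L']\times\partial B\big).$$
This is a disk of dimension $2n-2$ with boundary $\{-1\}\times\partial B$. It is a point when $n=1$. By (6.3) and the hypothesis on $K$, the map $G$ sends
$$(\Delta,\partial\Delta)\times T^2\longrightarrow\big(X_{K+1}^{<L},X_{K+1}^{<0}\big)/\mathbb Z^2 .$$

We have $\varpi\circ G=sa^0+p+O(1)$. On $[-1,L']\times\partial B$, its $P'$ component stays within a bounded distance of the large vector $p$. On $\{L'\}\times B$, its $a^0$ component is positive. Indeed, by (5.1), Lemma 5.3(c) and Cauchy–Schwarz, there we have
$$\langle a^0,x^0\rangle=\mathcal A(x)+\sum\mu_v(x)w_v\ge L'-CR^{1/4}.$$

So the linear homotopy from $\varpi\circ G$ to $(t,p,\tau)\mapsto a^0+p$ is a homotopy of maps into $(P\setminus0,P\setminus\mathfrak r)$. The latter map induces an isomorphism on $H_*(\Delta,\partial\Delta)$. By equivariance, $q\circ G$ is homotopic to the projection onto $T^2$. Thus $G$ lifts to a map from $(\Delta,\partial\Delta)\times\mathcal N$ which induces an isomorphism onto $H_{*-2n+2}(\mathcal N)$. ∎

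*Proof of Proposition 6.2(c).* If $K>N(L)+C$, then $\varpi(X_K^{<L})$ misses $\mathfrak r$ by (6.1) and (5.3). So $\rho=0$.

For surjectivity we need one vertex of $X_K^{<L}$ over $\mathfrak r$. Put $R=L/V$. Take an integral $x^0=Ra^0+O(1)$ and $\mu_v=\lfloor Rw_v\rfloor$. Then $\mathcal A=L+O(1)$ by Lemma 5.1(c). After adding a bounded multiple of $\mathbf 1$ to $x^0$, we have $L\le\mathcal A\le L+C$.

Fix a coarse direction $u$, and consider its children $u'+2^ju$ for $1\le j\le\frac12\log_2R$. They are short, and their weights are comparable to $4^{-j}$. For each $j$ in turn, increase the corresponding $\mu_v$ as far as possible while keeping $\mathcal A\ge L$. Then increase the last one once more.

Each $\mu_v$ has changed by a bounded amount, and now $L-C/R\le\mathcal A<L$. So $\chi\ge N(L)-C\log L$ by (5.4). This vertex lies over $\mathfrak r$. ∎

### 6.4 The direct limit

*Proof of Theorem 1.2.* Fix a large $i$. Sum the maps $\rho$ over the two pairs $(K,d)$ with $2K+d=i$ and $2n-2\le d\le2n+1$, and extend by zero on the other summands. By Theorem 1.1, for a sufficiently fine fan we obtain
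$$\rho:\overline H_i^{<L}\to\mathbb Z^3 .$$
The target is the even or the odd homology of $\mathcal N$.

Choose $L^+>L_i+1$ so large that $\overline H_i^{<L^+}\to\overline H_i$ is onto and Proposition 6.2(b) applies at level $L^+$. The kernel of this map is finitely generated, so it dies at some level $L^{++}$. Use an $L^{++}$–fine fan with $m\ge2n+6$ at all levels.

Then $\rho$ on $\overline H_i^{<L^+}$ factors through a surjection $\overline H_i\to\mathbb Z^3$. By (1.1), this surjection is an isomorphism. For $L\le L^+$, it identifies the image of $\overline H_i^{<L}$ in $\overline H_i$ with the image of $\rho$. It respects $d$, so for $n=1$ it identifies the exceptional classes with $H_0(\mathcal N)$.

We have $K=i/2+O(1)$. Since $\Psi$ is Lipschitz and $\Psi(0)=0$, we also have
$$N(L_i+s)=i/2+s\sqrt{i/V}+O(1)\qquad(|s|\le1).$$
Since $L_i\asymp\sqrt i$, parts (a) and (b) of Proposition 6.2 give Theorem 1.2(a), and part (c) gives Theorem 1.2(b). ∎

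## 7 The second term of the Weyl law

It remains to estimate $\Psi$. The next lemma is the counting form of the residue calculation in [KLS]. We include a short proof, which applies for any $n$.

**Lemma 7.1.** *As $t\to0$,*
$$\#\{v\mid w_v\ge t\}\sim\kappa_0\,\Omega\,t^{-2/3},\qquad\kappa_0=\frac{3B(\frac13,\frac13)}{2^{2/3}\pi^2}.$$

*Proof.* By the symmetries of the square lattice, it suffices to treat directions with $0<\theta<\pi/4$. Put $f(\tan\theta)=g(\theta)/\cos\theta$. Then $f''=(g+g'')\cos^3\theta$, so
$$\int_0^1(f'')^{2/3}\,ds=\int_0^{\pi/4}(g+g'')^{2/3}\,d\theta.$$

The parents of $v$ are $(p,p')$ and $(q,q')$, with $pq'-p'q=1$. Each pair $(p,q)$ of coprime positive integers occurs exactly once. By Taylor's theorem,
$$w_v=\frac{f''(s)}{2pq(p+q)}\quad\text{for some }s\in[p'/p,\,q'/q].\tag{7.1}$$

We use the following standard consequence of Weil's bound for Kloosterman sums; see [Sh]. Let $I$ be an interval of length at most $p$, and let $J\subset[0,1]$ be an interval. Write $\bar q$ for the inverse of $q$ modulo $p$. The number of $q\in I$ prime to $p$ with $\{\bar q/p\}\in J$ is
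$$\frac{\varphi(p)}p\,|I||J|+O(p^{3/5}).$$

Count the pairs with $pq(p+q)\le T$ for which the parent with smaller first coordinate has slope in $J$. For $p\le q$ we use $p'\equiv-\bar q\pmod p$, and the other case is symmetric. The total error is at most
$$C\sum_{p\le T^{1/3}}\big(1+T^{1/2}p^{-3/2}\big)p^{3/5}=O(T^{8/15}).$$
The mean value of $\varphi(p)/p$ is $6/\pi^2$. The region $\{p,q>0,\ pq(p+q)\le1\}$ has area $\frac12B(\frac13,\frac13)$. By partial summation, the count is asymptotic to
$$\frac3{\pi^2}B(\tfrac13,\tfrac13)\,|J|\,T^{2/3}.$$

Now divide $[0,1]$ into short intervals $J$, on each of which $f''$ is nearly constant. Only finitely many of the intervals in (7.1) exceed any given length. So we obtain upper and lower bounds by taking $T$ close to $f''/2t$ on each $J$. Refining the division proves the lemma. ∎

*Proof of Corollary 1.3.* By Lemma 7.1, the measures $R^{-2/3}\sum_v\delta_{Rw_v}$ converge to $\frac23\kappa_0\Omega\,y^{-5/3}dy$ on compact subsets of $(0,\infty)$. The bounds $\psi(y)\le\min(y,1)$ and $\#\{w_v\geq t\}\le Ct^{-2/3}$ control the contributions near $0$ and $\infty$, uniformly in $R$. Hence
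$$\lim_{R\to\infty}\frac{\Psi(R)}{R^{2/3}}=\frac23\kappa_0\Omega\int_0^\infty\psi(y)\,y^{-5/3}dy=\kappa_0\Omega\int_0^\infty\big(\tfrac12-\{y\}\big)y^{-2/3}dy.$$

For $-1<s<0$ we have the classical formula $\zeta(s)=s\int_0^\infty(\frac12-\{y\})y^{-s-1}dy$. So the limit is $-3\zeta(-\frac13)\kappa_0\Omega=\kappa\Omega$. Substitute this into the definition of $L_i$ and apply Theorem 1.2. ∎

## 8 Concluding remarks

### 8.1 Covers

Take $g=1$. Let $c_k$ be the spectral invariant of an exceptional class of degree $2k$ for $\lambda_1$. By [H1], this is the $k$th ECH capacity of the unit disk cotangent bundle of the flat torus.

Both $V$ and $\Psi$ are proportional to $n$. So for $n\ge2$, Theorem 1.2 shows that every nonzero class $\sigma$ of degree $2nk$ for $\lambda_n$ satisfies
$$c_\sigma-n\,c_k\asymp k^{-1/4}.$$
Thus the first two terms of the Weyl law scale with the degree of the cover, but the spectral invariants themselves do not. Section 6.2 gives the reason: a family of polygons must move an edge in a fixed rational direction, and this loses on the order of $k^{1/4}$ lattice points.

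### 8.2 Other 3–manifolds

Torus bundles have polygon complexes [HS, Section 12.2], whose unfiltered homology was studied by Lebow [Le]. The arguments of Section 4 are mostly local in the angle, which suggests that these complexes have lattice models too. We have not carried this out. We also do not know a lattice model for Choi's complexes [Ch] when the Reeb direction does not turn monotonically.

## References

[Be] G Beiner, *The ECH and alternative ECH capacities of closed symplectic 4–manifolds*, arXiv:2608.19042

[Ch] K Choi, *Combinatorial embedded contact homology for toric contact manifolds*, arXiv:1608.07988

[CG] D Cristofaro-Gardiner, *Symplectic embeddings from concave toric domains into convex ones*, J. Differential Geom. 112 (2019)

[CHR] D Cristofaro-Gardiner, M Hutchings, V G B Ramos, *The asymptotics of ECH capacities*, Invent. Math. 199 (2015)

[CMM] D Cristofaro-Gardiner, N Magill, D McDuff, *Curvy points, the perimeter, and the complexity of convex toric domains*, arXiv:2506.23498

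[CS] D Cristofaro-Gardiner, N Savale, *Sub-leading asymptotics of ECH capacities*, Selecta Math. 26 (2020)

[Ed] O Edtmair, *Packing stability and the subleading asymptotics of symplectic Weyl laws*, arXiv:2509.15390

[El] Y Eliashberg, *Unique holomorphically fillable contact structure on the 3–torus*, Internat. Math. Res. Notices (1996)

[H1] M Hutchings, *Quantitative embedded contact homology*, J. Differential Geom. 88 (2011)

[H2] M Hutchings, *ECH capacities and the Ruelle invariant*, arXiv:1910.08260

[HS] M Hutchings, M Sullivan, *Rounding corners of polygons and the embedded contact homology of $T^3$*, Geom. Topol. 10 (2006) 169–266

[HT] M Hutchings, C H Taubes, *Proof of the Arnold chord conjecture in three dimensions, II*, Geom. Topol. 17 (2013)

[KLS] N Kalinin, E Lupercio, M Shkolnikov, *Residues of a tropical zeta function for convex domains*, arXiv:2604.21709

[KS] N Kalinin, M Shkolnikov, *The number $\pi$ and a summation by $SL(2,\mathbb Z)$*, Arnold Math. J. 3 (2017)

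[La] H B Laufer, *On rational singularities*, Amer. J. Math. 94 (1972)

[Le] E Lebow, *Embedded contact homology of 2–torus bundles over the circle*, PhD thesis, UC Berkeley (2007)

[Ne] A Némethi, *Lattice cohomology of normal surface singularities*, Publ. Res. Inst. Math. Sci. 44 (2008)

[Sh] I E Shparlinski, *Modular hyperbolas*, Jpn. J. Math. 7 (2012)

[Ta] C H Taubes, *Embedded contact homology and Seiberg–Witten Floer cohomology I*, Geom. Topol. 14 (2010)

[W1] B Wormleighton, *ECH capacities, Ehrhart theory, and toric varieties*, arXiv:1906.02237

[W2] B Wormleighton, *Towers of Looijenga pairs and asymptotics of ECH capacities*, arXiv:2101.06153

[Ze] I Zemke, *The equivalence of lattice and Heegaard Floer homology*, arXiv:2111.14962

[Zi] G M Ziegler, *Lectures on polytopes*, Graduate Texts in Mathematics 152, Springer (1995)
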